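\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\U{\mathbf{U}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\hG{\widehat{G}}
\def\cent{\mathbf{C}}
\def\uu{\mathfrak{u}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[Actions of $\PSL_2(q)$ on acyclic $2$-complexes]{A parity argument for actions of $\PSL_2(q)$\\ on acyclic $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
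We give a short proof of a theorem of Piterman and Sadofschi Costa: if $\PSL_2(q)$, with $q\equiv 5\pmod 8$, acts without a global fixed point on a finite acyclic $2$-complex, then the fundamental group of the complex has a nontrivial unitary representation. The proof treats all these $q$ at once and does not use the Oliver--Segev description of such actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the following result.

\begin{maintheorem}\label{main}
Let $q\equiv 5\pmod 8$ be a prime power, let $G=\PSL_2(q)$ and let $m=(q-1)/2$. If $X$ is a finite acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$, then there is a nontrivial homomorphism $\pi_1(X)\to\U(m)$.
\end{maintheorem}

Here $G$-complex means $G$-CW complex, and acyclic refers to integral homology. A prime power is $5$ modulo $8$ exactly when it is $5$ or $13$ modulo $24$, so for $q>5$ this is the theorem of Piterman and Sadofschi Costa \cite[Theorem C]{PSC25}. It was the last step in the proof of the Casacuberta--Dicks conjecture \cite{CD92} for finite complexes, from which the general case has recently been deduced \cite{SC26}.

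Our strategy is that of \cite{SC20,SC25,PSC25}. One starts with a representation that is irreducible on a Borel subgroup and regards the $2$-cells as equations on a closed manifold of deformations. The obvious solution is regular and the degree is zero, so there is a second solution. The representation of $\SL_2(q)$ that we use is the one chosen in \cite{PSC25}. Degree arguments of this kind go back to Gerstenhaber and Rothaus \cite{GR62} and to Howie \cite{How02}.

What is new is the reason why the degree vanishes. The earlier proof brings $X$ to a normal form using the work of Oliver and Segev \cite{OS02}, applies Brown's presentation theorem \cite{Bro84}, and reduces the problem to the degree of an auxiliary map. That degree is computed by estimating dimensions of centralizers, separately for the two classes modulo $24$. We show instead that, after a homotopy, the equations are equivariant for a free action of a circle. This action only changes the edges that meet one orbit of vertices, so we never need to know the other stabilizers, and all of the steps just listed disappear.

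No result of \cite{OS02,SC25,PSC25} is used. Beyond elementary topology and representation theory, we need Smith's theorem, the Lefschetz fixed point theorem, mod $2$ intersection numbers and one row of the character table of $\SL_2(q)$.

\section{Some representation theory}

Let $\hG=\SL_2(q)$, where $q=p^n\equiv 5\pmod 8$ and $p$ is prime. Since odd squares are $1$ modulo $8$, the exponent $n$ is odd. Let $P$ be the group of matrices $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ with $x\in\F_q$. Its normalizer is the group $B$ of upper triangular matrices, which has order $q(q-1)$. Fix an injective homomorphism $\omega\colon\F_q^\times\to S^1$ and define a linear character of $B$ by $\lambda(b)=\omega(b_{11})$. Note that $\lambda(-1)=-1$.

By \cite[Theorem 38.1]{Dor71}, there is a representation $\rho\colon\hG\to\U(m)$ with $\rho(-1)=-1$ whose character $\chi$ vanishes on $B\smallsetminus\pm P$ and satisfies
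\[
\chi(u(x))=\begin{cases}(-1+\sqrt q)/2&\text{if $x$ is a nonzero square,}\\ (-1-\sqrt q)/2&\text{if $x$ is not a square.}\end{cases}
\]

\begin{proposition}\label{rep}
The representation $\rho$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its restriction to $B$ is irreducible.
\item If $H\leq B$ contains $-1$ and does not contain $P$, then there is a line in $\C^m$ on which $H$ acts through $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $\sum_{b\in B}|\chi(b)|^2=2\bigl(m^2+m\frac{q+1}{2}\bigr)=|B|$.

For (ii), regard $Q=H\cap P$ as a proper $\F_p$-subspace of $\F_q$. As $n$ is odd, a nonsquare of $\F_p$ is still a nonsquare in $\F_q$. Multiplying by it, we see that exactly half of the nonzero elements of $Q$ are squares. Therefore
\[
\sum_{b\in H}\chi(b)\overline{\lambda(b)}=2\sum_{b\in Q}\chi(b)=(q-1)-(|Q|-1)>0.\qedhere
\]
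\end{proof}

The group $\hG$ acts on $\U(m)$ and on its Lie algebra $\uu$ by conjugation through $\rho$. For $H\leq\hG$, let $\cent(H)=\U(m)^H$ be the centralizer of $\rho(H)$. Its Lie algebra is $\uu^H$.

\begin{lemma}\label{centralizers}
The group $\cent(H)$ is connected, and it acts transitively on the lines of $\C^m$ on which $H$ acts through a given linear character.
\end{lemma}

\begin{proof}
By Schur's lemma, $\cent(H)$ is a product of unitary groups, one for each isotypic component of $\rho|_H$. For a linear character, the factor is the whole unitary group of the component.
\end{proof}

\section{The \texorpdfstring{$\hG$}{G}-complex \texorpdfstring{$Y$}{Y}}

Let $X$ be as in Theorem \ref{main}, with $\hG$ acting through its quotient $G$. We modify $X$ by a single collapse, using the following well known fact (compare \cite{CD92}).

\begin{lemma}\label{smith}
Let $H$ be a finite $\ell$-group, with $\ell$ prime, and let $Z$ be a finite acyclic $H$-complex of dimension at most $2$. Then $Z^H$ is acyclic. In particular it is nonempty and connected.
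\end{lemma}

\begin{proof}
By Smith's theorem \cite[Chapter III]{Bre72}, $Z^H$ has the mod $\ell$ homology of a point. As there are no $3$-cells, $H_2(Z^H)\subseteq H_2(Z)=0$ and $H_1(Z^H)\cong H_2(Z,Z^H)$ is free abelian. The latter group vanishes modulo $\ell$, so it is zero.
\end{proof}

\begin{proposition}\label{collapse}
There are a finite acyclic $\hG$-complex $Y$ of dimension at most $2$ and an epimorphism $\pi_1(X)\to\pi_1(Y)$ such that:
\begin{enumerate}[label=(\roman*)]
\item some vertex $v$ of $Y$ has stabilizer $B$;
\item the stabilizer of each edge of $Y$ contains $-1$ and does not contain $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\hG$ is generated by $P$ and its transpose, and it is doubly transitive on the projective line $\hG/B$. Hence any two distinct conjugates of $P$ generate $\hG$. Since $\hG$ fixes no point of $X$, the subcomplexes $gX^P=X^{gPg^{-1}}$, for $gB\in\hG/B$, are pairwise disjoint. They are acyclic by Lemma \ref{smith}.

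Let $Y$ be obtained by collapsing each of them to a separate vertex, and let $v$ be the image of $X^P$. Up to homotopy we have attached a cone on each subcomplex. So $Y$ is acyclic by the Mayer--Vietoris sequence, and $\pi_1(X)\to\pi_1(Y)$ is onto by van Kampen's theorem. Part (i) follows from the disjointness. Part (ii) holds because each edge of $Y$ comes from an edge of $X$ which has the same stabilizer and does not lie in $X^P$.
\end{proof}

\section{Connections and curvature}

We use the standard language of lattice gauge theory. Let $E$ be the set of oriented edges of $Y$. For $e\in E$, write $s(e)$ for its source and $\bar e$ for the opposite edge. Consider
\begin{align*}
\cA&=\{A\colon E\to\U(m) : A\text{ is $\hG$-equivariant and }A(\bar e)=A(e)^{-1}\text{ for all }e\},\\
\cH&=\{h\colon Y^{(0)}\to\U(m) : h\text{ is $\hG$-equivariant and }h(v)=1\}.
\end{align*}
The elements of $\cA$ are called \emph{connections}, and $\one\in\cA$ is the one with constant value $1$. The space $\cA$ is a product of centralizers $\cent(\hG_e)$, one for each orbit of $1$-cells, so it is a closed manifold. Similarly, $\cH$ is a compact Lie group. It acts on $\cA$ by
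\[
(h\cdot A)(e)=h(s(e))\,A(e)\,h(s(\bar e))^{-1}.
\]
This action is free, because $h(v)=1$ and $Y$ is connected. Thus $\cM=\cA/\cH$ is a closed manifold.

For an edge path $\gamma=e_1\cdots e_r$, put $A(\gamma)=A(e_1)\cdots A(e_r)$.

\begin{lemma}\label{holonomy}
If $A\in\cA$ satisfies $A(\gamma)=1$ for every closed edge path $\gamma$ based at $v$, then $A\in\cH\cdot\one$.
\end{lemma}

\begin{proof}
For a vertex $x$, let $h(x)=A(\gamma)$, where $\gamma$ is any edge path from $x$ to $v$. Then $h(v)=1$ and $A(e)=h(s(e))h(s(\bar e))^{-1}$, so we only have to show that $h$ is equivariant. For $g\in\hG$, following $g\gamma$ by a path from $gv$ to $v$ gives
\[
h(gx)=\rho(g)\,h(x)\,\rho'(g)^{-1},\qquad\text{where }\rho'(g)=h(gv)^{-1}\rho(g).
\]
Applying this formula twice shows that $\rho'$ is a homomorphism. By the Lefschetz fixed point theorem each $g$ fixes some vertex $x$, and then $\rho'(g)=h(x)^{-1}\rho(g)h(x)$. So $\rho'$ and $\rho$ have the same character, and $\rho'=a\rho a^{-1}$ for some invertible matrix $a$. Since $\rho'$ and $\rho$ agree on $B$, Proposition \ref{rep}(i) shows that $a$ is a scalar. Hence $\rho'=\rho$ and $h$ is equivariant.
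\end{proof}

Let $F$ be a set of representatives for the orbits of $2$-cells. The attaching map of $f\in F$ has its image in the subgraph of $Y^{(1)}$ fixed by $\hG_f$. It is homotopic there to a closed edge path $\gamma_f$, which has positive length since $H_2(Y)=0$. The \emph{curvature} is the map
\[
W\colon\cA\longrightarrow\cF=\prod_{f\in F}\cent(\hG_f),\qquad W(A)=(A(\gamma_f))_{f\in F}.
\]
Let $h\in\cH$ act on the factor $\cent(\hG_f)$ as conjugation by $h(x_f)$, where $x_f$ is the initial vertex of $\gamma_f$. Then $W$ is $\cH$-equivariant.

A smooth $\cH$-equivariant map $\Phi\colon\cA\to\cF$ is the same thing as a smooth section $\sigma_\Phi$ of the bundle $(\cA\times\cF)/\cH\to\cM$. The closed submanifold $S=(\cA\times\{1\})/\cH$ of the total space has codimension $\dim\cF$, which equals $\dim\cM$ by Lemma \ref{regular} below. We may therefore define $\deg_2\Phi\in\mathbb Z/2$ as the mod $2$ intersection number of $\sigma_\Phi$ with $S$ (see \cite[Chapter 2, \S4]{GP74}). It is invariant under $\cH$-equivariant homotopy. If $1$ is a regular value of $\Phi$, then $\sigma_\Phi$ is transverse to $S$, and $\deg_2\Phi$ is the parity of the number of $\cH$-orbits in $\Phi^{-1}(1)$.

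\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{regular} below shows that $W$ is a submersion at $\one$, and hence along the orbit $\cH\cdot\one$. If this orbit were all of $W^{-1}(1)$, we would have $\deg_2W=1$, contrary to Proposition \ref{degree} below. So there is a connection $A\notin\cH\cdot\one$ with $W(A)=1$.

By equivariance, $A(g\gamma_f)=1$ for all $g\in\hG$ and $f\in F$. Hence $\gamma\mapsto A(\gamma)$ defines a homomorphism $\pi_1(Y,v)\to\U(m)$, which is nontrivial by Lemma \ref{holonomy}. Its composition with the epimorphism $\pi_1(X)\to\pi_1(Y)$ of Proposition \ref{collapse} is the required representation.
\end{proof}

\section{The differential of \texorpdfstring{$W$}{W} at \texorpdfstring{$\one$}{1}}

\begin{lemma}\label{regular}
The map $W$ is a submersion at $\one$, and $\dim\cM=\dim\cF$.
\end{lemma}

\begin{proof}
Let $C^i$ be the space of $\hG$-equivariant cellular $i$-cochains of $Y$ with values in $\uu$. The complex $Y$ is acyclic, and taking invariants under a finite group is exact on real vector spaces. So we have an exact sequence
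\[
0\to\uu^{\hG}\to C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ \delta\ }C^2\to0.
\]
Here $C^1=T_{\one}\cA$ and $C^2=T_1\cF$. The differential of a product at the identity is the sum, so $d_{\one}W$ is the surjective map $\delta\colon C^1\to C^2$. Moreover $\dim C^0=\dim\cH+\dim\uu^B$, and $\uu^B=\uu^{\hG}$ consists of the scalars by Proposition \ref{rep}(i). Exactness now gives $\dim\cA-\dim\cH=\dim\cF$.
\end{proof}

\section{The degree of \texorpdfstring{$W$}{W}}

We first extend the action of $\cH$ on $\cA$ to a free action of $\cK=\cH\times S^1$. Then we deform $W$ into a $\cK$-equivariant map.

Let $\Omega=\hG v$. For $x=gv\in\Omega$, define a linear character of $\hG_x$ by $\lambda_x(b)=\lambda(g^{-1}bg)$. It does not depend on the choice of $g$. To each $e\in E$ with $s(e)\in\Omega$ we assign a line $L_e\subseteq\C^m$ such that
\[
\hG_e\text{ acts on }L_e\text{ through }\lambda_{s(e)},\qquad L_{ge}=\rho(g)L_e\quad\text{for all }g\in\hG.
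\]
To do so, take in each orbit of such edges a representative with source $v$, choose its line by Propositions \ref{collapse}(ii) and \ref{rep}(ii), and translate.

Let $\Pi_e$ be the orthogonal projection onto $L_e$. For $k=(h,z)\in\cK$ and $e\in E$, put
\[
k_e=\begin{cases}1+(z-1)\Pi_e&\text{if }s(e)\in\Omega,\\ h(s(e))&\text{if }s(e)\notin\Omega.\end{cases}
\]
Each map $k\mapsto k_e$ is a homomorphism $\cK\to\U(m)$, and $k_{ge}=\rho(g)k_e\rho(g)^{-1}$. Therefore
\[
(k\cdot A)(e)=k_e\,A(e)\,k_{\bar e}^{-1}
\]
defines a smooth action of $\cK$ on $\cA$. It extends the action of $\cH$, because every $h\in\cH$ equals $1$ on $\Omega$.

\begin{lemma}\label{free}
The action of $\cK$ on $\cA$ is free.
\end{lemma}

\begin{proof}
Suppose that $k=(h,z)$ fixes $A$. Since $\cH$ acts freely, it is enough to prove that $z=1$.

Let $t\in B$ be a diagonal matrix of order $4$ and let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $w^{-1}tw=-t$. So $t$ fixes the two distinct vertices $v$ and $wv$, and $\lambda_{wv}(t)=-\lambda(t)$. For an oriented edge $e$ of $Y^{\langle t\rangle}$, consider
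\[
\tau(e)=\tr\bigl(\rho(t)(k_e-1)\bigr).
\]
We have $\tau(e)=\tau(\bar e)$, because $k_e=A(e)k_{\bar e}A(e)^{-1}$ and $A(e)$ commutes with $\rho(t)$. Moreover $\tau(e)$ depends only on the vertex $x=s(e)$. This is clear if $x\notin\Omega$, and if $x\in\Omega$ then $\tau(e)=(z-1)\lambda_x(t)$. Since $Y^{\langle t\rangle}$ is connected by Lemma \ref{smith}, the function $\tau$ is constant. Comparing edges with sources $v$ and $wv$ gives $(z-1)\lambda(t)=-(z-1)\lambda(t)$, so $z=1$.
\end{proof}

\begin{proposition}\label{degree}
The map $W$ is $\cH$-equivariantly homotopic to a map that omits the value $1$. In particular, $\deg_2W=0$.
\end{proposition}

\begin{proof}
Fix $f\in F$ and write $\gamma_f=e_1\cdots e_r$, with indices modulo $r$. The edges $\bar e_i$ and $e_{i+1}$ are fixed by $\hG_f$ and have the same source, which we call $y_i$. We choose $c_i\in\cent(\hG_f)$ such that
\begin{equation}\label{corner}
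k_{\bar e_i}\,c_i=c_i\,k_{e_{i+1}}\qquad\text{for all }k\in\cK.
\end{equation}
If $y_i\notin\Omega$, take $c_i=1$. If $y_i\in\Omega$, then $\hG_f$ acts through $\lambda_{y_i}$ on both $L_{e_{i+1}}$ and $L_{\bar e_i}$. By Lemma \ref{centralizers}, some $c_i\in\cent(\hG_f)$ carries the first line to the second, and this $c_i$ satisfies \eqref{corner}.

Define $W'\colon\cA\to\cF$ by its coordinates
\[
W'_f(A)=A(e_1)\,c_1\,A(e_2)\,c_2\cdots A(e_r)\,c_r.
\]
By \eqref{corner} we have $W'_f(k\cdot A)=k_{e_1}W'_f(A)k_{e_1}^{-1}$. Thus $W'$ is $\cK$-equivariant if we let $k$ act on the factor $\cent(\hG_f)$ as conjugation by $k_{e_1}\in\cent(\hG_f)$. This action of $\cK$ on $\cF$ fixes $1$ and extends that of $\cH$.

The groups $\cent(\hG_f)$ are connected, so we can move each $c_i$ with $y_i\in\Omega$ to $1$ along a smooth path in $\cent(\hG_f)$. For $k\in\cH$, equation \eqref{corner} holds all along this path, since in that case $k_{\bar e_i}=k_{e_{i+1}}=1$. We obtain an $\cH$-equivariant homotopy from $W'$ to $W$.

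Finally, by Lemma \ref{free}, $W'$ corresponds to a section of the smooth bundle
\[
(\cA\times\cF)/\cK\longrightarrow\cA/\cK.
\]
The base has dimension $\dim\cM-1=\dim\cF-1$, while the submanifold $(\cA\times\{1\})/\cK$ has codimension $\dim\cF$. By the transversality theorem, the section is homotopic, through sections, to one that misses this submanifold. In other words, $W'$ is $\cK$-equivariantly, and hence $\cH$-equivariantly, homotopic to a map that omits $1$.
\end{proof}

\end{document}
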